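\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\VI}{\mathbf{VI}}
\newcommand{\VA}{\mathbf{VA}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title[Noetherianity without Gr\"obner bases]{Noetherianity of combinatorial categories\\ without Gr\"obner bases}
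\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden proved that the representations of a quasi-Gr\"obner category over a left-noetherian ring form a noetherian category. We prove this theorem, in full generality, by a single cancellation inside the given representation. The proof uses no initial representations, no Gr\"obner bases and no reduction to projectives. The same set-up gives their theorem on Hilbert series in a few lines.

We also give a short new proof of the best-known application, the Lannes--Schwartz artinian conjecture, together with the accompanying rationality theorem. It needs neither Gr\"obner categories, nor Higman's lemma, nor formal languages.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf representation} of a category $\cC$ over a ring $\bk$ is a functor from $\cC$ to left $\bk$-modules. The category $\Rep_\bk(\cC)$ of such functors is called {\bf noetherian} when finite generation passes to subrepresentations. Here are three categories for which this holds over every left-noetherian ring.
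\begin{itemize}
\item The monoid $\bN$, viewed as a category with one object. Its representations are $\bk[t]$-modules, and the statement is the Hilbert basis theorem.
\item The category $\FI$ of finite sets and injections \cite{CEFN}.
\item The category $\VA_{\bF_q}$ of finite-dimensional $\bF_q$-vector spaces and linear maps \cite{PS,SS}. For $\bk=\bF_q$ this was conjectured by Lannes and Schwartz \cite[Conjecture~3.12]{Ku}.
\end{itemize}
All three are covered by a criterion of Sam and Snowden \cite{SS}, who prove it by building a theory of Gr\"obner bases for representations. This paper shows that the theory can be bypassed, both in the criterion and in its principal application.

\subsection{Noetherianity}

For morphisms $f$ and $g$ with a common source, say that $f$ {\bf divides} $g$ if $g=hf$ for some $h$. The next two definitions spell out \cite[Definitions~3.2.1 and~4.3.1]{SS}.

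\begin{definition}
A category $\cD$ is {\bf Gr\"obner} if every object $x$ has the following properties.
\begin{itemize}
\item[(G1)] The sets $\Hom(x,y)$ carry well-orders $\prec$ such that $f\prec f'$ implies $hf\prec hf'$ for every $h\colon y\to z$.
\item[(G2)] In every infinite sequence of morphisms with source $x$, some term divides a later term.
\end{itemize}
\end{definition}

\begin{definition}\label{def:qG}
A category $\cC$ is {\bf quasi-Gr\"obner} if it receives an essentially surjective functor $\Phi\colon\cD\to\cC$ from a Gr\"obner category, with the following property.
\begin{itemize}
\item[(F)] Each object $x$ of $\cC$ has finitely many morphisms $f_i\colon x\to\Phi(y_i)$ such that every morphism $x\to\Phi(y)$ equals $\Phi(g)f_i$ for some $i$ and some $g\colon y_i\to y$.
\end{itemize}
\end{definition}

The main theorem is \cite[Theorems~1.1.3 and~4.3.2]{SS}:

\begin{theorem}[Sam--Snowden]\label{thm:main}
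The category $\Rep_\bk(\cC)$ is noetherian for every quasi-Gr\"obner category $\cC$ and every left-noetherian ring $\bk$.
\end{theorem}

Our proof runs as follows. A finitely generated representation is spanned by the translates of its generators, and (G1) orders these translates. From each step of a strictly ascending chain, take a new element whose top term is as low as possible. One of these top terms can be cancelled using the earlier elements, so it was not as low as possible. The complete argument is in \S\ref{sec:noeth} and quotes nothing.

\subsection{Hilbert series}

The second general result of \cite{SS} concerns Gr\"obner categories whose morphisms are encoded by languages from a class $\cP$. It writes the Hilbert series of a finitely generated representation as an integral combination of Hilbert series of such languages. We prove it by picking a basis out of the spanning set above (Theorem~\ref{thm:hilb}). Noetherianity is not used, nor is the Grothendieck group.

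\subsection{Applications}

To apply Theorem~\ref{thm:main} to $\VA_{\bF_q}$, one must still find the category $\cD$ and verify (G2) for it. In \cite{SS} this goes through the category $\FS$ of non-empty finite sets and surjections, an ordered version of $\FS$, and a variant of Higman's lemma. These steps can be dropped as well.

\begin{theorem}\label{thm:app}
Let $\cC$ be $\FS^\op$. Alternatively, let $R$ be a non-zero finite ring, and let $\cC$ be a category of linear maps between the finite rank free $R$-modules that contains all split injections, such as $\VA_{\bF_q}$ or the category $\VI_R$ of split injections.
\begin{enumerate}
\item[(a)] For left-noetherian $\bk$, the category $\Rep_\bk(\cC)$ is noetherian.
\item[(b)] Let $\bk$ be a field and $M$ a finitely generated representation, with value $M_n$ at $[n]$ or $R^n$. Then $\sum_n(\dim M_n)t^n$ lies in $\bZ[t,(1-t)^{-1},\dots,(1-dt)^{-1}]$ for some $d$. For $\FS^\op$, any bound on the degrees of the generators can serve as $d$.
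\end{enumerate}
\end{theorem}

The statement is from \cite[\S\S 8.1, 8.3]{SS}. The proof in \S\ref{sec:surj} is independent of Theorem~\ref{thm:main}. It takes a maximal counterexample and removes the first letter from every word.

\subsection{Relation to previous work}

\begin{itemize}
\item The proof of Theorem~\ref{thm:main} in \cite[\S\S 2--4]{SS} has five steps: pass from $\cC$ to $\cD$; pass to a principal projective; attach an initial representation to each subrepresentation; prove a chain condition for initial representations; show that they detect proper inclusions. The shortest complete account we know is Krause's \cite{Kr}, which follows Djament \cite{Dj}. It allows coefficients in a Grothendieck category, and has the same five steps. Ai and Shi \cite[\S 3]{AS} prove a related criterion, again by first constructing a finite Gr\"obner basis inside a principal projective. The proof below forms none of these intermediate objects.

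\item For Gr\"obner categories, Theorem~\ref{thm:main} goes back to Richter \cite[Theorem~3.1]{Ri}. We know his paper only through \cite{Kr} and \cite{SS}.

\item Cancelling leading terms is common to all of these proofs and to ours. Choosing each new element minimally, so that one cancellation suffices, is the device of Sarges's proof of the Hilbert basis theorem \cite{Sa}. We apply it to expressions for elements of an arbitrary representation. The basis used in \S\ref{sec:hilb} is Macaulay's basis of standard monomials \cite{Ma}.

\item The proofs of the artinian conjecture in \cite{PS,SS,Dj,Kr} rest on variants of Higman's lemma. So does the chain condition for clonoids of Aichinger and Mayr \cite[Theorem~5.3]{AM}, which for finite $\bk$ contains a dual form of the case $A=\emptyset$ of Theorem~\ref{thm:words}(a) below.

\item We have not found the argument of \S\ref{sec:surj} in the literature, but its ingredients have precedents. Taking a maximal non-finitely generated submodule is Cohen's method \cite{Co}. Our operators $\partial_a$ are linear analogues of the left quotients $a^{-1}X$ of a language, and the inclusion $X\subseteq a^{-1}X$ for upward closed $X$ is used to study Higman's order in \cite[\S 5]{AA}. They also resemble the shift functors that prove noetherianity for $\FI$ and its close relatives \cite{CEFN,GL}; it is noted in \cite{CEFN} that the proof there does not extend to $\VI_{\bF_q}$. Our set $A$ plays the part of the set of letters already seen in \cite[\S 8.2]{SS}.
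\end{itemize}

\subsection{Guide to the paper}

The first part treats the two general theorems: noetherianity in \S\ref{sec:noeth} and Hilbert series in \S\ref{sec:hilb}. The second part, \S\ref{sec:surj}, proves Theorem~\ref{thm:app} and can be read on its own.

\subsection{Notation}

\begin{itemize}
\item Categories are essentially small, rings need not be commutative, and $[n]=\{1,\dots,n\}$. The set of words in an alphabet $\Sigma$ is $\Sigma^\star$.
\item A morphism $f$ acts on a representation $M$ by $f_*$. We call $M$ {\bf finitely generated} if there are finitely many $u_j\in M(x_j)$ such that each $M(x)$ is spanned by the $f_*u_j$ with $f\colon x_j\to x$.
\item As for modules, all subrepresentations of $M$ are finitely generated exactly when $M$ has no infinite strictly ascending chain of subrepresentations.
\end{itemize}

\part{Theory}

\section{Noetherianity and Gr\"obner categories}\label{sec:noeth}

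We fix notation in \S\ref{ss:mon} and prove Theorem~\ref{thm:main} in \S\ref{ss:proof}.

\subsection{Monomials}\label{ss:mon}

Let $\Phi\colon\cD\to\cC$ be as in Definition~\ref{def:qG}, and let $M$ be a finitely generated representation of $\cC$. Push each generator of $M$ along the finitely many morphisms provided by (F). This gives elements $m_i\in M(\Phi y_i)$, for $i\in[r]$, such that every $M(\Phi y)$ is spanned by the {\bf monomials}
\[
m_s=\Phi(g)_*m_i,\qquad s=(i,g)\in S(y):=\coprod_{i\in[r]}\Hom(y_i,y).
\]
These need not be linearly independent. Well-order $S(y)$ by comparing $i$ first and then using (G1). For $s\in S(y)$, let $M_{\prec s}\subseteq M(\Phi y)$ be the span of the $m_t$ with $t\prec s$. A morphism $h\colon y\to z$ sends $s=(i,g)$ to $hs=(i,hg)$, and by (G1) it preserves $\prec$. Hence
\begin{equation}\label{eq:key}
\Phi(h)_*m_s=m_{hs}\qquad\text{and}\qquad\Phi(h)_*M_{\prec s}\subseteq M_{\prec hs}.
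\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

Suppose that $N_1\subsetneq N_2\subsetneq\cdots$ are subrepresentations of $M$. As $\Phi$ is essentially surjective, for each $n$ there is an object $z_n$ of $\cD$ with $N_n(\Phi z_n)\neq N_{n+1}(\Phi z_n)$. Choose
\[
v_n\in N_{n+1}(\Phi z_n)\setminus N_n(\Phi z_n),\qquad v_n\in\lambda_nm_{s_n}+M_{\prec s_n}\quad(\lambda_n\in\bk),
\]
with $s_n=(i_n,g_n)\in S(z_n)$ least among all such choices.

Keep only an infinite set of indices on which $i_n$ is constant. By (G2), only finitely many of the remaining $g_n$ divide no later one. Starting beyond these, we find an infinite set $E$ of indices along which each $g_n$ divides the next.

Since $\bk$ is left-noetherian, some $n\in E$ satisfies $\lambda_n=\sum_jc_j\lambda_j$, where $c_j\in\bk$ and $j$ runs over the elements of $E$ less than $n$. Write $s_n=h_js_j$ with $h_j\colon z_j\to z_n$, and put
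\[
v=v_n-\sum_jc_j\,\Phi(h_j)_*v_j.
\]
Each $v_j$ lies in $N_{j+1}\subseteq N_n$, so $v$ lies in $N_{n+1}$ but not in $N_n$; in particular $v\ne0$. By \eqref{eq:key} the terms in $m_{s_n}$ cancel and $v\in M_{\prec s_n}$. Thus $v\in\bk m_t+M_{\prec t}$ for some $t\prec s_n$, against the choice of $s_n$. \qed

\section{Hilbert series and lingual categories}\label{sec:hilb}

Here $\bk$ is a field. We recall the definitions from \cite[\S 6]{SS}, and then prove \cite[Theorems~1.2.1 and~6.3.2]{SS}.

\subsection{Lingual structures}

Let $\cC$ be {\bf directed}, meaning that its only endomorphisms are identities. Let $|\cC|$ be a set of representatives for its isomorphism classes, and fix a {\bf norm} $\nu\colon|\cC|\to\bN^I$ with $I$ finite. The {\bf Hilbert series} of a representation $M$ is $\rH_M=\sum_{y\in|\cC|}\dim M(y)\,\bt^{\nu(y)}$, where $\bt=(t_i)_{i\in I}$. Divisibility partially orders the set $|\cC_x|=\coprod_{y\in|\cC|}\Hom(x,y)$. An {\bf ideal} of $|\cC_x|$ is a subset closed under passing to multiples.

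If $\Sigma$ is a finite alphabet, a map $\Sigma\to I$ assigns to each word $w$ a norm $\nu(w)\in\bN^I$ by counting letters. A language $\cL\subseteq\Sigma^\star$ then has Hilbert series $\rH_\cL=\sum_{w\in\cL}\bt^{\nu(w)}$.

\begin{definition}
Let $\cP$ be a class of languages. Then $\cC$ is {\bf $\cP$-lingual} if for each $x$ there are such an alphabet and an injection $|\cC_x|\to\Sigma^\star$ that takes each $f\colon x\to y$ to a word of norm $\nu(y)$, and each ideal to a language in $\cP$.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{thm:hilb}
Suppose that $\cC$ is $\cP$-lingual and satisfies {\rm(G1)}. If $M$ is generated by $r$ elements, then $\rH_M=\sum_{i=1}^r(\rH_{\cL_i}-\rH_{\cL_i'})$ for some languages $\cL_i,\cL_i'$ in $\cP$.
\end{theorem}

\begin{proof}
Use \S\ref{ss:mon} with $\Phi$ the identity and $m_1,\dots,m_r$ the generators. Call $s$ {\bf redundant} if $m_s\in M_{\prec s}$. The $m_s$ with $s\in S(y)$ not redundant form a basis of $M(y)$: they span by induction along the well-order, and the largest index in a linear relation would be redundant. By \eqref{eq:key}, the $g$ for which $(i,g)$ is redundant form an ideal $J_i$ of $|\cC_{y_i}|$. Take $\cL_i$ and $\cL_i'$ to be the images of the ideals $|\cC_{y_i}|$ and $J_i$, and count the basis elements of each norm.
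\end{proof}

\begin{remark}
The usual consequences follow from classical facts about languages. Regular languages have rational Hilbert series \cite[Theorem~4.7.2]{St}, and unambiguous context-free languages have algebraic ones \cite{CS}. Suppose that a language is accepted by a deterministic finite automaton whose only cycles are loops. Its transfer matrix is then triangular, so its series has a denominator $\prod_j(1-\lambda_j)$, with each $\lambda_j$ an $\bN$-linear combination of the $t_i$. In each case Theorem~\ref{thm:hilb} transfers the property to $\rH_M$.

The last class is how ``ordered language'' should be read in \cite[Theorem~6.3.2]{SS}. The description by unions and concatenations in \cite[\S 5.3]{SS} defines a larger class. For $\Sigma=\{a,b\}$ it includes $\Sigma^\star aa\Sigma^\star$, whose series is $\frac{1}{1-2t}-\frac{1+t}{1-t-t^2}$.
\end{remark}

\part{Applications}

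\section{Categories of surjections and linear categories}\label{sec:surj}

We state a theorem about words in \S\ref{ss:words}, prove it in \S\ref{ss:wordsproof}, and deduce Theorem~\ref{thm:app} in \S\ref{ss:deduce}.

\subsection{Modules of words}\label{ss:words}

Fix a finite totally ordered alphabet $\Sigma$. Let $T=\bigoplus_{n\ge0}T_n$, where $T_n$ is the free $\bk$-module on the words of length $n$.

For $A\subseteq\Sigma$, an {\bf $A$-pattern} is a word $p$ in the letters of $A$ and variables $x_1,\dots,x_n$, in which every variable occurs at least once. Substituting the letters of a word for the variables defines a $\bk$-linear map $p\colon T_n\to T_m$, where $m$ is the length of $p$. For example, the $\{a\}$-pattern $x_2ax_1x_2$ sends $bc$ to $cabc$.

A graded submodule $M\subseteq T$ is {\bf $A$-stable} if all $A$-patterns map it into itself. It is {\bf $A$-finite} if it is the smallest $A$-stable submodule containing some finite set of homogeneous elements.

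\begin{theorem}\label{thm:words}
Let $M\subseteq T$ be $A$-stable.
\begin{enumerate}
\item[(a)] If $\bk$ is left-noetherian, then $M$ is $A$-finite. Consequently, ascending chains of $A$-stable submodules stabilize.
\item[(b)] If $\bk$ is a field, then $\rH_M=\sum_n(\dim M_n)t^n$ lies in the ring
\[
\Lambda=\bZ[t,(1-t)^{-1},\dots,(1-dt)^{-1}],\qquad d=\#\Sigma.
\]
\end{enumerate}
\end{theorem}

The applications need only $A=\emptyset$. The other sets $A$ are there for the induction.

\subsection{Proof of Theorem~\ref{thm:words}}\label{ss:wordsproof}

For $a\in\Sigma$, define the {\bf derivative} $\partial_aM\subseteq T$ by
\[
(\partial_aM)_n=\Big\{u\in T_n\ \Big|\ au+\sum_{b<a}bu_b\in M_{n+1}\text{ for some }u_b\in T_n\Big\}.
\]
We call such an element of $M_{n+1}$ a {\bf lift} of $u$. Filter $M_{n+1}$ by its submodules of elements involving only first letters $\le a$. The successive quotients are the $(\partial_aM)_n$, and so:
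\begin{itemize}
\item[$(*)$] if $N\subseteq M$ and $(\partial_aN)_n=(\partial_aM)_n$ for all $a$, then $N_{n+1}=M_{n+1}$.
\end{itemize}

\begin{lemma}\label{lem:der}
If $M$ is $A$-stable, then $\partial_aM$ is $(A\cup\{a\})$-stable. If moreover $a\in A$, then $M\subseteq\partial_aM$.
\end{lemma}

\begin{proof}
Let $p$ be an $(A\cup\{a\})$-pattern in $x_1,\dots,x_n$. Replace every $a$ in the word $ap$ by a new variable $x_0$. The result is an $A$-pattern $q$ in $x_0,\dots,x_n$. For each word $w$ of length $n$ we have $q(aw)=a\,p(w)$, while $q(bw)$ begins with $b$. Hence $q$ takes a lift of $u$ to a lift of $p(u)$. For the second statement, apply the pattern $ax_1\cdots x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
(a) Suppose not, and take $A$ maximal among the sets for which there is a counterexample. The union of a chain of counterexamples for $A$ is again one, since finitely many generators would lie in a single member. By Zorn's lemma there is a maximal counterexample $M$. By Lemma~\ref{lem:der} and the two maximality conditions, each letter $a$ satisfies one of the following:
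\begin{enumerate}
\item[(i)] $\partial_aM$ is $(A\cup\{a\})$-finite;
\item[(ii)] $a\in A$ and $\partial_aM=M$.
\end{enumerate}
Choose finitely many generators of the left ideal $M_0\subseteq\bk$ and, for each $a$ of type (i), lifts of finitely many generators of $\partial_aM$. Let $N\subseteq M$ be the $A$-stable submodule that these elements generate. Then $N_0=M_0$. For $a$ of type (i), the module $\partial_aN$ is $(A\cup\{a\})$-stable and contains the generators of $\partial_aM$, so $\partial_aN=\partial_aM$.

Assume that $N_n=M_n$. For $a$ of type (ii), Lemma~\ref{lem:der} gives
\[
(\partial_aM)_n=M_n=N_n\subseteq(\partial_aN)_n.
\]
Thus $(*)$ applies, and $N_{n+1}=M_{n+1}$. By induction $M=N$, which is $A$-finite, a contradiction.

(b) Again take a counterexample, first with $A$ maximal and then, using (a), with $M$ maximal. The filtration above gives
\[
\rH_M=\dim M_0+t\sum_{a\in\Sigma}\rH_{\partial_aM}.
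\]
Let $j$ be the number of letters of type (ii). For every other letter, $\rH_{\partial_aM}\in\Lambda$ by Lemma~\ref{lem:der} and maximality. So $(1-jt)\rH_M\in\Lambda$ with $0\le j\le d$, and therefore $\rH_M\in\Lambda$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:app}}\label{ss:deduce}

Write $P_x=\bk[\Hom_\cC(x,-)]$. Adding generators one at a time filters a finitely generated representation by quotients of finitely many $P_x$, where $x$ runs over the objects at which the generators live. The chain condition passes to quotients and extensions, and Hilbert series are additive. So it suffices to treat subrepresentations of $P_x$. By Theorem~\ref{thm:words}, it is enough to identify these with certain $\emptyset$-stable submodules of some $T$.

An $\emptyset$-pattern is a word $x_{f(1)}\cdots x_{f(m)}$ with $f\colon[m]\to[n]$ surjective. Viewing words as functions, it acts by $w\mapsto w\circ f$.

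For $\cC=\FS^\op$, take $\Sigma=x$. Surjections $[n]\to x$ are words, so $P_x([n])\subseteq T_n$ for $n\ge1$; in degree $0$ we take the zero module. Patterns act as the morphisms of $\cC$.

In the linear case, take $\Sigma=\Hom_R(x,R)$, a finite set. Linear maps $x\to R^n$ are words of length $n$, so $P_x(R^n)\subseteq T_n$. The pattern attached to $f$ acts as the split injection $(r_1,\dots,r_n)\mapsto(r_{f(1)},\dots,r_{f(m)})$.

In both cases a subrepresentation of $P_x$ gives an $\emptyset$-stable submodule of $T$. That submodule determines it, since every object is isomorphic to some $[n]$ or $R^n$. \qed

\medskip

Taking $R=\bk=\bF_q$ gives the artinian conjecture:

\begin{corollary}
Every subfunctor of a finitely generated functor from finite-dimensional $\bF_q$-vector spaces to $\bF_q$-vector spaces is finitely generated.
\end{corollary}

\end{document}
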